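# Distributed Size Estimation of Conjunctive Queries

Claude

*Autonomous unpublished manuscript*

**Abstract.** A database over a domain of size $n$ is spread over several sites, which want a $(1\pm\epsilon)$-approximation of the number of distinct answers to a conjunctive query. Woodruff and Zhang showed that $\tilde O(n/\epsilon)$ bits of communication suffice for one such query, the Boolean matrix product. We give a single protocol for all conjunctive queries, and bound its cost by an explicit formula in four vertex connectivities of the query.

For self-join-free queries we prove that this formula is optimal up to subpolynomial factors in three cases: every acyclic query at every accuracy, every query when $\epsilon\ge n^{-1/2}$, and every query when the count is exact. In the second case the formula becomes a dichotomy. If emptiness costs $n^W$ bits, with $W\ge1$, then estimation costs either $n^W$ or $n^W/\epsilon$ bits, and maximum flow computations on the query decide which. The same formula, with $\epsilon^{-2}$ replaced by the output size, governs the cost of evaluating the query.

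## 1 Introduction

We study the communication needed to estimate the output size of a conjunctive query
$$Q(x_F)\;=\;\exists\, x_{V\setminus F}\ \bigwedge_{e} R_e(x_e).$$
Here $V$ is the set of variables, $F\subseteq V$ is the set of free variables, and $e$ ranges over the $r\ge2$ atoms. We also write $e$ for the set of variables of an atom. Every variable occurs in some atom and takes values in $[n]$. The relation symbols $R_e$ are distinct.

A *fact* is a tuple of one relation, and a database $D$ is a set of facts. A *witness* in $D$ is an assignment $\alpha\in[n]^V$ that satisfies all atoms. Its *answer* is $\alpha|_F$, and $Q(D)$ is the set of answers.

Each of $s\ge2$ sites holds a set of facts. These sets may overlap, and $D$ is their union. The sites share random coins and write on a common blackboard. With probability $0.9$ they must output a number in $(1\pm\epsilon)|Q(D)|$, where $0<\epsilon\le 1/2$. We treat $Q$ and $s$ as constants and assume that $n$ is large.

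### 1.1 Motivation and Applications

For $Q(x,z)=\exists y\,A(x,y)\wedge B(y,z)$, the output size is $\|AB\|_0$, the number of non-zero entries of a product of binary matrices. Woodruff and Zhang [WZ18] estimate it with $\tilde O(n/\epsilon)$ bits, where direct sketching uses $\tilde O(n/\epsilon^2)$. Their motivation is query optimization, since a size can be much cheaper to obtain than the join itself.

An optimizer needs such estimates for all intermediate results of a plan. These include products of many matrices, star joins, joins of wide tables and cyclic joins. This raises three questions. Which property of a query determines the power of $n$? Is the saving from $1/\epsilon^2$ to $1/\epsilon$ special to a product of two matrices? For which queries is accuracy free?

### 1.2 Our Results

The notation $\tilde O(\cdot)$ hides powers of $\log n$. Let $G$ be the graph on $V$ in which two variables are adjacent if they share an atom. For $A,B\subseteq V$, let $\lambda(A,B)$ be the maximum number of vertex-disjoint $A$–$B$ paths in $G$. A vertex of $A\cap B$ counts as a path. For distinct atoms $e,e'$ define

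- $w=\lambda(e,e')$;
- $b=$ the maximum number of vertex-disjoint $e$–$e'$ paths that avoid $F$;
- $\mu=\min\{\lambda(e,e'\cup F),\ \lambda(e',e\cup F)\}$.

Thus $b\le w\le\mu$. Let $\nu=\max_e\lambda(e,F)$. For $K\ge1$ put
$$\Lambda_Q(n,K)=\min\{K,n^{\nu}\}+\max_{e\ne e'}\Big(n^{w}+\min\big\{n^{(w+b)/2}\sqrt K,\ n^{\mu}\big\}\Big).$$

**Size Estimation.** Our main result is the following.

**Theorem 1.1.** *For every $Q$ and $\epsilon$, the size $|Q(D)|$ can be $(1\pm\epsilon)$-approximated with $\tilde O(\Lambda_Q(n,\epsilon^{-2}))$ bits and $O(\log n)$ rounds. Conversely, even two sites with unlimited rounds need*
$$\Lambda_Q(n,\epsilon^{-2})\big/2^{O(\sqrt{\log\min\{n,1/\epsilon\}})}$$
*bits in each of the following cases:*

1. *$Q$ is acyclic and $\epsilon$ is arbitrary;*
2. *$Q$ is arbitrary and $\epsilon\ge n^{-1/2}$;*
3. *$Q$ is arbitrary and $\epsilon\le n^{-|F|/2}$, which includes exact counting.*

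The table lists some cases in which the bound is tight. We write $W=\max_{e\ne e'}w$.

| Query | Order of $\Lambda_Q(n,\epsilon^{-2})$ |
|---|---|
| product $A_1A_2\cdots A_r$ | $\min\{n/\epsilon,\ n^2\}$ |
| star $\exists y\,\bigwedge_i R_i(x_i,y)$ | $\min\{n/\epsilon,\ n^2\}$ |
| $\exists y\,R(x,u,y)\wedge S(u,y,z)$ | $n^2+\min\{n^{3/2}/\epsilon,\ n^3\}$ |
| $\exists y_1y_2y_3\,R(x,y_1,y_2)\wedge S(y_2,y_3,z)\wedge T(y_3,y_1)$, with $\epsilon\ge n^{-1/2}$ | $n^2/\epsilon$ |
| acyclic join without projection | $n^W+\min\{\epsilon^{-2},\ n^{\nu}\}$ |

**A Dichotomy.** Call $Q$ *hard* if some pair of atoms has $b=W<\mu$.

**Corollary 1.2.** *Let $W\ge1$. Deciding whether $Q(D)$ is empty costs $\tilde\Theta(n^W)$ bits. For $\epsilon\ge n^{-1/2}$, estimation costs $\tilde\Theta(n^W)$ bits if $Q$ is not hard. If $Q$ is hard, the cost is $\tilde O(n^W/\epsilon)$ and at least $(n^W/\epsilon)/2^{O(\sqrt{\log(1/\epsilon)})}$.*

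The lower bounds in the corollary hold even if one party holds a single relation and the other holds all the rest.

**Output-Sensitive Evaluation.** If $|Q(D)|\le K$, all sites can learn $Q(D)$ with $\tilde O(\Lambda_Q(n,K))$ bits (Theorem 3.1). All our hard instances have at most $\epsilon^{-2}$ answers. Hence, in the three cases of Theorem 1.1, this bound is also optimal up to the same factors. In these cases, estimating with error $\epsilon$ costs essentially the same as evaluating a query that has $\epsilon^{-2}$ answers.

### 1.3 Related Work

The closest papers treat two relations. Van Gucht, Williams, Woodruff and Zhang [VWWZ15] compute a product with $K$ non-zero entries using $\tilde O(n\sqrt K)$ bits. For estimating $\|AB\|_0$ they prove lower bounds of $\Omega(n/\epsilon^2)$ for one round and $\Omega(n/\epsilon^{2/3})$ in general. The $\tilde O(n/\epsilon)$ protocol of [WZ18] uses two rounds. Gopalan et al. [GMRSW25] obtain a linear dependence on $1/\epsilon$ for additive two-party estimation under product distributions.

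For general queries, Langberg et al. [LLJR19] bound the number of rounds needed for evaluation over a given network. The running time of approximate counting is studied in [ACJR21]. Dell, Lapinskas and Meeks [DLM22] reduce approximate counting to decision, and [CEV25] gives an output-sensitive version. The reduction of [DLM22] applies in our model, but multiplies the cost of emptiness by $\epsilon^{-2}$. We know of no earlier classification of queries by the communication cost of size estimation.

Several of our tools are borrowed. The reweighting loop in Section 3 is Clarkson's [Cla95], which [AKZ19] used for distributed linear programming. We analyze it with a theorem of Yolov [Yol16]. The estimator in Section 4 adapts the mixed differences used in sparse grids and multi-index Monte Carlo [HNT16]. Section 5 uses Behrend's sphere [Beh46] to build induced matchings, in the spirit of [AMS12]. It also uses the algebraic approach to network coding [KM03] and the stable matching proof of Pym's linkage theorem [Pym69].

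## 2 Preliminaries

Logarithms are base $2$, and $H$ denotes Shannon entropy.

**Separators.** A set $Y\subseteq V$ *separates* $A$ from $B$ if it meets every $A$–$B$ path. It may intersect $A$ and $B$. By Menger's theorem, the smallest separator has size $\lambda(A,B)$.

We also use the augmenting form of this theorem [Per68]. Consider paths from $A$ that meet $B$ only in their last vertex. If a disjoint family of such paths has end set $B_0$, then there is a disjoint family of $\lambda(A,B)$ such paths whose ends include $B_0$.

Suppose that two witnesses $\alpha,\alpha'$ in a database agree on $Y$, and let $C$ be a union of components of $G-Y$. The assignment equal to $\alpha$ on $C$ and to $\alpha'$ elsewhere is again a witness, because each atom lies in $C\cup Y$ or avoids $C$. We call this *splicing along $Y$*.

A query is *acyclic* if it has a *join tree*: a tree on the atoms in which the atoms containing any given variable form a subtree.

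**Communication Complexity.** We use three lower bounds for randomized two-party protocols.

**Lemma 2.1** ([BJKS04]). *Deciding whether two subsets of $[t]$ intersect needs $\Omega(t)$ bits, even if they share at most one element.*

**Lemma 2.2** (from the Gap-Hamming bound of [CR12]). *For $t\le\epsilon^{-2}$, a $(1\pm\epsilon)$-approximation of the size of the union of two subsets of $[t]$ needs $\Omega(t)$ bits.*

**Lemma 2.3.** *Let $t,\beta$ exceed an absolute constant. Alice holds $A_1,\dots,A_t\subseteq[\beta]$ and Bob holds $B_1,\dots,B_t\subseteq[\beta]$. Estimating $|\{i:A_i\cap B_i\neq\emptyset\}|$ with additive error $\sqrt t/3$ needs $\Omega(t\beta)$ bits.*

Bounds like Lemma 2.3 are known [VWWZ15, SY26]. The appendix proves this exact form.

**Tools and Previous Results.** A set of vertices of a hypergraph is *independent* if it contains no edge. A *matching minor* of size $M$ consists of disjoint pairs $\{u_i,v_i\}$, $i\in[M]$, and a set $B$ of further vertices, with the following property. For every $X\subseteq\bigcup_i\{u_i,v_i\}$, the set $B\cup X$ contains an edge if and only if $X$ contains one of the pairs.

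**Lemma 2.4** ([Yol16], main theorem). *An $r$-uniform hypergraph with $h$ edges and no matching minor of size $M+1$ has at most $(h+2)^{O_r(M)}$ maximal independent sets.*

## 3 Evaluating a Query with Few Answers

**The Idea.** The sites publish a sample of their facts. Everyone extends the sample to the same maximal database that has no additional answers. If there are few such maximal databases, the extension contains most of $D$. The facts that it misses receive more weight in the next sample. The main work is to count the maximal databases.

**Algorithm.** Let $N=n^{O(1)}$ be the number of possible facts. A database $I$ is *saturated* if adding any fact to it creates a new answer. Let $\mathcal S_K$ be the family of saturated databases with at most $K$ answers. Lemma 3.2 below gives a bound $\sigma=O(\Lambda_Q(n,K)\log^2n)$ on $\ln|\mathcal S_K|$.

> **Algorithm 1.** Each site gives weight $1$ to each of its facts. Copies at different sites are weighted separately. For $j=1,\dots,J$, where $J=\lceil 6r\ln(sN)\rceil$:
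>
> 1. The sites announce their total weights. If all are zero, return $\emptyset$.
> 2. They draw $m=\lceil2r(\sigma+11\ln n)\rceil$ independent samples in proportion to weight, and publish the set $S_j$ of sampled facts. If $|Q(S_j)|>K$, return $S_j$.
> 3. Starting from $S_j$, each site scans all $N$ possible facts in a fixed order and adds every fact that creates no new answer. Call the result $I_j$.
> 4. Each site doubles the weights of its facts outside $I_j$.
>
> Return $S_1\cup\dots\cup S_J$.

**Theorem 3.1.** *With probability at least $1-n^{-10}$, Algorithm 1 returns a set $S\subseteq D$ such that $Q(S)=Q(D)$ or $|Q(S)|>K$. It uses $\tilde O(\Lambda_Q(n,K))$ bits and $O(\log n)$ rounds.*

**Correctness.** In a given iteration, call $I\in\mathcal S_K$ bad if the facts outside $I$ carry more than a $1/(2r)$ fraction of the weight. The sample lies inside a given bad $I$ with probability at most $e^{-m/(2r)}$. By a union bound, with probability $1-n^{-10}$ no iteration has its sample inside a bad set. Assume this, and assume that the algorithm does not stop early.

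By monotonicity of $Q$, each $I_j$ is saturated. It belongs to $\mathcal S_K$ and contains $S_j$, so it is not bad. The final total weight is therefore at most $sNe^{J/(2r)}$.

Suppose that an answer in $Q(D)$ lies in none of the sets $Q(S_j)=Q(I_j)$, and fix a witness for it. In each iteration one of its $r$ facts is outside $I_j$. Hence some fact ends with weight at least $2^{J/r}>sNe^{J/(2r)}$, a contradiction.

**Complexity.** The public coins determine how many samples each site contributes. An iteration takes two rounds and $O(m\log n)$ bits. The total is $O(\Lambda_Q(n,K)\log^4 n)$ bits, and local computation is polynomial in $n$. It remains to justify the value of $\sigma$.

### 3.1 Counting Saturated Databases

**Lemma 3.2.** $\ln|\mathcal S_K|=O(\Lambda_Q(n,K)\log^2 n)$.

Let $L\subseteq[n]^F$. An *$L$-matching* of size $M$ between atoms $e\ne e'$ is a database with $R_e=\{u_1,\dots,u_M\}$ and $R_{e'}=\{v_1,\dots,v_M\}$ that has the following property. There is a witness that uses $u_i$ and $v_j$ and has its answer outside $L$ if and only if $i=j$.

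**Lemma 3.3.** *If $|L|\le K$, every $L$-matching between $e$ and $e'$ satisfies*
$$M\le n^{\mu}\qquad\text{and}\qquad M=O\big(n^w\log n+n^{(w+b)/2}\sqrt K\big).$$

*Proof.* For each $i$, fix a witness $\alpha_i$ that uses $u_i,v_i$ and has its answer outside $L$. We first observe:

$(*)$ If $A$ separates $e$ from $e'\cup F$, or $e'$ from $e\cup F$, then the restrictions $\alpha_i|_A$ are distinct.

Indeed, in the first case suppose that $\alpha_i$ and $\alpha_j$ agree on $A$. Splice them, using $\alpha_i$ on the components that meet $e$. The result uses $u_i,v_j$ and has the answer of $\alpha_j$, so $i=j$. The second case is symmetric. This proves $(*)$, and with it $M\le n^\mu$.

For the second bound, assume $M\ge n^w\log n$.

*Two separators.* Let $Y$ separate $e$ from $e'$, with $|Y|=w$. By Menger's theorem in $G-F$, there is also an $e$–$e'$ separator $Z\supseteq F$ with $|Z\setminus F|=b$.

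Let $V_1$ be the union of the components of $G-Y$ that meet $e$, and let $V_2$ be the union of the others. Define $V_1',V_2'$ in the same way from $Z$. For $k=1,2$ put
$$Y_k=Y\cap V_k',\qquad Z_k=Z\cap V_k,\qquad A_k=(Y\cap Z)\cup Y_k\cup Z_k,\qquad C_k=V_k\cap V_k'.$$
Then $C_k\cup A_k=(V_k\cup Y)\cap(V'_k\cup Z)$, and this set contains all neighbors of $C_k$. Moreover, $e\subseteq C_1\cup A_1$, while $C_1$ avoids $e'\cup F$. So $A_1$ separates $e$ from $e'\cup F$. Likewise $A_2$ separates $e'$ from $e\cup F$.

*A random witness.* Consider the distributions on witnesses whose marginals on $C_1\cup A_1$ and on $C_2\cup A_2$ are those of $\alpha_i$ for a uniform $i$. Let $\alpha$ have maximum entropy among them. We identify a set of variables with the restriction of $\alpha$ to it. By $(*)$,
$$H(A_1)=H(A_2)=\log M.$$

Resampling $V_1$ and $V_2$ independently given $Y$ produces a witness, by splicing, and preserves both marginals. It strictly increases the entropy unless $V_1$ and $V_2$ were already independent given $Y$. So they are. In the same way, $V_1'$ and $V_2'$ are independent given $Z$. Therefore
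$$H(Y)+H(Z_1|Y)+H(Z_2|Y)\;=\;H(Y\cup Z)\;=\;H(Y_1\cup Z)+H(Y_2\cup Z)-H(Z).$$
Since $Y_1\cup Z=A_1\cup Z_2$ and $A_1\subseteq Y\cup Z_1$, we have
$$H(Y_1\cup Z)\ge H(A_1)+H(Z_2\,|\,Y\cup Z_1)=H(A_1)+H(Z_2|Y).$$
Symmetrically, $H(Y_2\cup Z)\ge H(A_2)+H(Z_1|Y)$. Substituting both inequalities gives
$$2\log M=H(A_1)+H(A_2)\le H(Y)+H(Z)\le (w+b)\log n+H(F).\tag{1}$$

*The entropy of the answer.* Let $\alpha$ use $u_{\mathbf i}$ and $v_{\mathbf j}$. The index $\mathbf i$ is uniform, and $\mathbf i,\mathbf j$ are independent given $Y$. Hence
$$\Pr[\alpha|_F\notin L]\le\Pr[\mathbf i=\mathbf j]=\sum_y\sum_i\Pr[Y=y,\mathbf i=i]\,\Pr[\mathbf j=i\mid Y=y]\le \frac{n^w}{M}\le\frac1{\log n}.$$
It follows that $H(F)\le1+\log K+|F|$. Together with (1), this proves the lemma. ∎

*Proof of Lemma 3.2.* We first count the possible answer sets $L=Q(I)$ with $|L|\le K$. Take a minimal database with answer set $L$. For each of its facts, choose an answer all of whose witnesses use that fact, and choose a witness for this answer.

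Distinct facts of $R_e$ have distinct chosen answers, so $|R_e|\le K$. Their chosen witnesses also differ on a minimum separator between $e$ and $F$. Otherwise, splicing would produce the answer chosen for one fact while using the other. Thus $|R_e|\le\min\{K,n^\nu\}$ for every $e$, and there are $n^{O(\min\{K,n^\nu\})}$ choices for $L$.

Now fix $L$. Form an $r$-uniform hypergraph on all possible facts. For each assignment whose answer is outside $L$, its $r$ facts form an edge. A saturated database with answer set $L$ is a maximal independent set of this hypergraph.

Consider a matching minor of size $M$. Each $B\cup\{u_i,v_i\}$ contains an edge, and that edge must contain both $u_i$ and $v_i$. So these two facts belong to different relations. At least $M/r^2$ of the pairs belong to the same two relations $R_e,R_{e'}$. These pairs, together with the facts of $B$ from the other relations, form an $L$-matching.

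Lemma 3.3 now gives $M=O(\Lambda_Q(n,K)\log n)$, and Lemma 2.4 finishes the proof. ∎

## 4 $(1+\epsilon)$-Approximation of the Output Size

**The Idea.** We would like a pairwise independent sample of about $\epsilon^{-2}$ answers. The sites can subsample the values of each free variable, but answers that share a value then survive together. We combine samples taken at different rates, with signs chosen to cancel these correlations exactly.

**Algorithm.** Let $k=|F|$. If $k=0$, Theorem 3.1 with $K=1$ suffices, so assume $k\ge1$.

For each $v\in F$ and $a\in[n]$, publicly draw an independent level $g_v(a)\ge0$ with $\Pr[g_v(a)\ge l]=2^{-l}$. For $\ell\in\mathbb Z_{\ge0}^F$, write $|\ell|=\sum_v\ell_v$. Let $D_\ell$ consist of the facts of $D$ in which each free variable $v$ that occurs has a value of level at least $\ell_v$. Then
$$Q(D_\ell)=\{o\in Q(D):\ g_v(o_v)\ge\ell_v\text{ for all }v\in F\}.$$

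Let $\delta_l(g)$ be $-2^l$ if $l<g$, be $2^l$ if $l=g$, and be $0$ if $l>g$. Note that $\sum_{l\ge0}\delta_l(g)=1$. For an answer $o$ define
$$\Delta_\ell(o)=\prod_{v\in F}\delta_{\ell_v}(g_v(o_v)),\qquad \theta_j(o)=\sum_{|\ell|\ge j}\Delta_\ell(o)=1-\sum_{|\ell|<j}\Delta_\ell(o).\tag2$$

> **Algorithm 2.** Let $j_{\max}=\lceil k\log n\rceil$, $h=(j_{\max}+1)^{k-1}$ and $K=10^4h^2/\epsilon^2$.
>
> 1. In parallel, run Algorithm 1 with parameter $K$ on every $D_\ell$ with $|\ell|\le j_{\max}$.
> 2. Find the least $j\le j_{\max}$ such that $|Q(D_\ell)|\le K$ for all $\ell$ with $|\ell|=j$. If there is none, output $0$.
> 3. Output the sum of $\theta_j(o)$ over $o\in\bigcup_{|\ell|=j}Q(D_\ell)$.

**Theorem 4.1.** *Algorithm 2 outputs a number in $(1\pm\epsilon)|Q(D)|$ with probability at least $0.9$. It uses $\tilde O(\Lambda_Q(n,\epsilon^{-2}))$ bits and $O(\log n)$ rounds.*

**Correctness.** All calls to Algorithm 1 succeed with probability $1-o(1)$. Let $T=|Q(D)|$ and $T_j=\sum_{o\in Q(D)}\theta_j(o)$.

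By the first expression in (2), $\theta_j(o)\ne0$ implies $\sum_v g_v(o_v)\ge j$. In that case $o\in Q(D_\ell)$ for some $\ell$ with $|\ell|=j$. So the output is $T_j$.

For a random level $g$ we have $\mathbb E\delta_l=0$ and $\mathbb E\delta_l^2=2^l$. For $l<l'$, the product $\delta_l\delta_{l'}=-2^l\delta_{l'}$ has mean zero. The expectation $\mathbb E[\Delta_\ell(o)\Delta_{\ell'}(o')]$ factors over $F$, and the factor for $v$ vanishes if $o_v\ne o'_v$ or $\ell_v\ne\ell'_v$. So the variables $\Delta_\ell(o)$ are pairwise orthogonal, with second moments $2^{|\ell|}$.

At most $h$ vectors $\ell$ have any given sum up to $j_{\max}$. The second expression in (2) therefore gives $T_0=T$ and
$$\mathbb E(T_j-T)^2=T\sum_{|\ell|<j}2^{|\ell|}\le Th2^j.$$

Let $j^*\le j_{\max}$ be the least nonnegative integer with $2^{j^*}\ge50hT/K$. The expectation of $\sum_{|\ell|=j^*}|Q(D_\ell)|$ is at most $K/50$. So the algorithm chooses $j\le j^*$ with probability at least $0.98$.

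If $j^*=0$, this choice gives the exact size. Otherwise $2^{j^*}<100hT/K$, and Chebyshev's inequality gives
$$\Pr\big[\exists j\le j^*:\ |T_j-T|>\epsilon T\big]\le\frac{2h\,2^{j^*}}{\epsilon^2T}\le0.02.$$

**Complexity.** There are $O(\log^kn)$ calls, each with $K=\tilde O(\epsilon^{-2})$. Also $\Lambda_Q(n,\gamma K)\le\gamma\Lambda_Q(n,K)$ for $\gamma\ge1$. This proves Theorem 4.1, which is the upper bound of Theorem 1.1.

**Remark 1.** The upper bounds also hold with self-joins, since the sites can copy a relation once for each occurrence.

## 5 Lower Bounds

We first treat a query with two atoms and unequal domain sizes. We then embed it into $Q$ by a linear code. Every instance in this section has at most $\epsilon^{-2}$ answers.

### 5.1 A Lower Bound for Two Atoms

Let $P(x,u,z)=\exists y\,R(x,u,y)\wedge S(u,y,z)$, where $x,z\in[n_x]$, $u\in[n_u]$ and $y\in[n_y]$.

**Lemma 5.1.** *Estimating the size of $P$ needs $\Omega(n_un_y)$ bits. If $1\le k\le n_x$ and $n_uk^2\le\epsilon^{-2}$, it needs $n_un_yk/2^{O(\sqrt{\log 2k})}$ bits.*

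*Proof.* Fixing $x=z=1$ gives set disjointness on $[n_u]\times[n_y]$. This proves the first claim, and also the second when $k$ is bounded. So assume that $k$ is a large integer.

If $k>n_y$, let $S$ consist of all tuples $(u,y,y)$. Let $R$ be the union of two subsets of $[k]\times[n_u]\times[n_y]$, one held by each party. The output size is $|R|$, and $kn_un_y\le\epsilon^{-2}$, so Lemma 2.2 applies.

Now let $k\le n_y$. Put $d=\lceil\sqrt{\log k}\rceil$ and $m=\lfloor k^{1/(d+1)}/8\rfloor$. By pigeonhole, there is a set $\Sigma\subseteq[m]^d$ of at least $m^{d-2}/d$ vectors with a common Euclidean length $\rho$. Thus $|\Sigma|\ge k/2^{O(\sqrt{\log k})}$.

Take an instance of Lemma 2.3 with
$$t=n_um^d|\Sigma|,\qquad\beta=\lfloor n_y/(2m^d)\rfloor,$$
indexed by triples $(u,c,v)\in[n_u]\times[m]^d\times\Sigma$. Alice inserts $R(c+v,u,(c,l))$ for each $l\in A_{u,c,v}$. Bob inserts $S(u,(c,l),c-v)$ for each $l\in B_{u,c,v}$.

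They also insert fixed facts. Number the elements of $\Sigma$ in binary. For each $c$, each bit position $i$ and each $\tau\in\{0,1\}$, use a new value $y=(c,i,\tau)$. For all $u$ and $v$, insert $R(c+v,u,y)$ if the $i$-th bit of the number of $v$ is $\tau$, and insert $S(u,y,c-v)$ otherwise.

The fixed facts use $O(m^d\log k)\le n_y/2$ values of $y$. The variables $x$ and $z$ each take at most $(2m)^d\le k$ values. So the instance fits in the domains.

There are two kinds of answers.

- All triples $(c+v,u,c-v')$ with $v\ne v'$ are answers, whatever the input. They satisfy $\|x-z\|_2<2\rho$.
- A triple $(c+v,u,c-v)$ satisfies $\|x-z\|_2=2\rho$ and determines $(u,c,v)$. It is an answer exactly when $A_{u,c,v}$ meets $B_{u,c,v}$.

So the output size is a known number plus the count in Lemma 2.3. Since $\epsilon\le1/(k\sqrt{n_u})$ and $k\ge(8m)^{d+1}$, the additive error of the estimate is at most
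$$\epsilon\, n_u(2m)^{2d}\le \sqrt{n_u}\,m^{d-1}2^{-d}/8\le\sqrt t/3.$$
The protocol therefore needs $\Omega(t\beta)=\Omega(n_un_y|\Sigma|)$ bits. ∎

### 5.2 Input Reduction

Let $\mathbb F$ be a field of prime order $p\in[n/2,n]$, viewed as a subset of $[n]$. A *$(d_x,d_u,d_y)$-code* for the pair $e,e'$ is a subspace
$$\mathcal C=\mathcal X\oplus\mathcal U\oplus\mathcal Y\oplus\mathcal Z\subseteq\mathbb F^V,$$
with summands of dimensions $d_x,d_u,d_y,d_x$, that satisfies two conditions.

- $\mathcal C$ is *local*: it contains every vector whose restriction to each atom $f$ lies in $\mathcal C|_f$.
- The restrictions of $\mathcal C$ to $e$, to $e'$ and to $F$ have kernels $\mathcal Z$, $\mathcal X$ and $\mathcal Y$, respectively.

**Lemma 5.2.** *If some pair has a $(d_x,d_u,d_y)$-code, then estimating $|Q(D)|$ needs $\Omega(n^{d_u+d_y})$ bits. It also needs*
$$\min\{n^{d_y+d_u/2}/\epsilon,\ n^{d_x+d_u+d_y}\}\big/2^{O(\sqrt{\log\min\{n,1/\epsilon\}})}\quad\text{bits}.$$

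*Proof.* Write the vectors of $\mathcal C$ as $(x,u,y,z)$. By the kernel condition, their restrictions to $e$, $e'$ and $F$ correspond bijectively to the triples $(x,u,y)$, $(u,y,z)$ and $(x,u,z)$.

Take an instance of $P$ with domain sizes $p^{d_x},p^{d_u},p^{d_y}$. Translate the facts of $R$ into $R_e$ and those of $S$ into $R_{e'}$. Set $R_f=\mathcal C|_f$ for every other atom. By locality all witnesses lie in $\mathcal C$, so $Q$ and $P$ have equally many answers.

Apply Lemma 5.1 with $k=\min\{p^{d_x},\,p^{-d_u/2}/\epsilon\}$. If $k<1$, the first bound already implies the second. ∎

The simplest codes come from *routing*. Take disjoint connected subsets of $G$, each meeting at least two of $e,e',F$. Suppose that $d_x$ of them miss $e'$, another $d_x$ miss $e$, $d_y$ miss $F$, and $d_u$ meet all three. Their indicator vectors span a $(d_x,d_u,d_y)$-code. It is local because the atoms force equal values along the edges inside each set, and zero outside the sets.

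Routing along $w$ disjoint $e$–$e'$ paths shows that every pair forces $\Omega(n^w)$ bits.

Similarly, take $\nu$ disjoint paths from an atom $e$ to $F$. Let all relations force equal values along each path and a fixed value elsewhere. Then $R_e$ can encode any subset of $[n]^\nu$, and $|Q(D)|=|R_e|$. Lemma 2.2 gives $\Omega(\min\{\epsilon^{-2},n^\nu\})$ bits.

It remains to match the terms
$$\min\{n^{(w+b)/2}/\epsilon,\ n^\mu\}.\tag3$$

**Lemma 5.3.** *For every pair $e,e'$ there are disjoint $e$–$e'$ paths $N_1,\dots,N_b$ avoiding $F$, a family $\mathcal P$ of $\mu-b$ disjoint $e$–$F$ paths, and a family $\mathcal P'$ of $\mu-b$ disjoint $e'$–$F$ paths, such that the paths of both families avoid all $N_i$.*

*Proof.* Let $Z\supseteq F$ separate $e$ from $e'$, with $|Z\setminus F|=b$. Then $\lambda(e,Z)\ge\lambda(e,e'\cup F)\ge\mu$.

Take $b$ disjoint $e$–$e'$ paths avoiding $F$. Each has exactly one vertex in $Z$, so their initial segments link $e$ to all of $Z\setminus F$. By augmentation, there are $\mu$ disjoint $e$–$Z$ paths whose ends include $Z\setminus F$, each meeting $Z$ only at its end. Do the same from $e'$.

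The two families can meet only in $Z$. Join them at $Z\setminus F$ to obtain the $N_i$. The remaining paths form $\mathcal P$ and $\mathcal P'$. ∎

### 5.3 Acyclic Queries

Routing does not always provide the code we need. Consider atoms on $\{x_1,y_1\}$, $\{x_1,y_1,y_2\}$, $\{y_1,y_2,x_2\}$ and $\{y_2,x_2\}$, with $x_1,x_2$ free. The first and last atoms have $w=2$ and $b=1$, but the path avoiding $F$ blocks every other path. The assignment $x_1=x_2=u$, $y_1=y$, $y_2=y+u$ nevertheless carries two symbols across and shows only one in the answer. The next lemma generalizes this example.

**Lemma 5.4.** *In an acyclic query, every pair has a $(\mu-w,\ w-b',\ b')$-code for some $b'\ge b$.*

*Proof.* Let $e=f_0,\dots,f_t=e'$ be the path in a join tree, and put $Y_j=f_{j-1}\cap f_j$. Each $Y_j$ separates $e$ from $e'$, so $|Y_j|\ge w$. Every $e$–$e'$ separator contains some $Y_j$, since otherwise one vertex from each $Y_j$ would give a walk avoiding it. Hence some $Y=Y_{j^*}$ has size $w$.

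Deleting the corresponding tree edge leaves a left tree containing $e$ and a right tree containing $e'$. Their variable sets $V_L,V_R$ intersect in $Y$. Let $F_L=F\cap V_L$. Let $\chi_1,\dots,\chi_b$ be the indicator vectors of the paths $N_i$ from Lemma 5.3.

*Codes on the left tree.* Root the left tree at $e$. For each other atom $f$ in it, with parent $g$, choose a linear map $\phi_f:\mathbb F^{f\cap g}\to\mathbb F^{f\setminus g}$. Applied from the root down, these maps define a linear extension map $E_\phi:\mathbb F^e\to\mathbb F^{V_L}$. Every subspace of its image is local for the left tree.

Say that $\phi_f$ *reproduces* $\xi\in\mathbb F^V$ if $\phi_f(\xi|_{f\cap g})=\xi|_{f\setminus g}$. Call $\phi$ *admissible* if every $\phi_f$ reproduces every $\chi_i$. The admissible choices form an affine space. We seek one for which

- (a) $E_\phi$ followed by restriction to $Y\cup F_L$ has rank at least $\mu$, and
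- (b) $E_\phi$ followed by restriction to $Y$ has rank $w$.

*Condition (a) can be met.* Consider the $\mu$ disjoint paths consisting of the $N_i$ and the members of $\mathcal P$. Each starts in $e$, so if it meets $f\setminus g$, it also meets $f\cap g$. We can therefore reproduce all their indicators by copying coordinates. Each of these paths meets $Y\cup F_L$, which gives rank at least $\mu$.

*Condition (b) can be met.* The $\chi_i$ are linearly independent on each $Y_j$, and $|Y_j|\ge w$. Add $w-b$ uniformly random vectors of $\mathbb F^V$. With probability $1-O(1/p)$, all $w$ vectors are independent on every $Y_j$.

For $1\le j<j^*$ we can then choose $\phi_{f_j}$ to reproduce all $w$ vectors. For the other atoms, keep the maps from the previous paragraph. Now $E_\phi$ recovers each of the $w$ vectors on $f_0\cup\dots\cup f_{j^*-1}$, which contains $Y$. This gives (b).

*Both can be met.* Each condition follows from the non-vanishing of a minor. Both minors are polynomials of bounded degree on the space of admissible $\phi$, and we have shown that both are non-zero. For large $p$, their product is non-zero at some point. Fix such a $\phi$.

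Inside the image of $E_\phi$, extend the vectors $\chi_i|_{V_L}$ first to $w$ vectors independent on $Y$, and then to $\mu$ vectors independent on $Y\cup F_L$. Let $\mathcal C_L$ be their span. It maps onto $\mathbb F^Y$. Its vectors are determined by their values on $e$, and also by their values on $Y\cup F_L$.

*Gluing.* Construct $\mathcal C_R$ in the same way from $e'$ and $\mathcal P'$. Let $\mathcal C$ consist of the vectors whose restrictions to $V_L$ and $V_R$ lie in $\mathcal C_L$ and $\mathcal C_R$. It is local, has dimension $2\mu-w$, and contains the $\chi_i$.

Let $\mathcal Z,\mathcal X,\mathcal Y$ be the kernels of its restrictions to $e,e',F$. The space $\mathcal Z$ consists of the vectors of $\mathcal C$ that vanish on $V_L$, so it has dimension $\mu-w$. Likewise $\mathcal X$ consists of those that vanish on $V_R$, and has dimension $\mu-w$. The $\chi_i$ lie in $\mathcal Y$, so $b'=\dim\mathcal Y\ge b$.

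Suppose that $x+y+z=0$, with $x\in\mathcal X$, $y\in\mathcal Y$ and $z\in\mathcal Z$. Then $x$ vanishes on $V_R\supseteq Y$ and on $F_L$, so $x=0$. Symmetrically $z=0$. The sum of the three kernels is therefore direct. Any complement $\mathcal U$ of this sum in $\mathcal C$ has dimension $w-b'$. ∎

Since $b'+(w-b')/2\ge(w+b)/2$, Lemmas 5.2 and 5.4 match (3). This proves case 1 of Theorem 1.1.

### 5.4 General Queries

**The Range $\epsilon\ge n^{-1/2}$.** If $b<w$, then (3) is at most $n^w$ and is already matched.

If $b=w$, take the paths of Lemma 5.3. A path of $\mathcal P$ cannot meet $e'$ or a path of $\mathcal P'$, since this would give $w+1$ disjoint $e$–$e'$ paths. Likewise, no path of $\mathcal P'$ meets $e$. Routing therefore gives a $(\mu-w,0,w)$-code, which matches (3). This proves case 2.

For Corollary 1.2, note that $\epsilon^{-2}\le n\le n^W$. The term (3) is at most $n^W$ unless $b=W<\mu$, and in that case it equals $n^W/\epsilon$. The reduction then has $k\le\sqrt n\le n_y$, so it does not split any relation between the parties. The bounds for emptiness come from Theorem 3.1 with $K=1$ and from the disjointness instance in Lemma 5.1.

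**The Range $\epsilon\le n^{-|F|/2}$.** Take $\mu$ disjoint paths from $e$ to $e'\cup F$, and $\mu$ disjoint paths from $e'$ to $e\cup F$. Form a bipartite multigraph on the two families, with one edge for each vertex of $G$ shared by two paths. Each path prefers the edges that it reaches earlier. Choose a stable matching [GS62], and truncate each matched path at its matching vertex.

After truncation, two paths can share only a matching vertex, since any other shared vertex would be a blocking edge. Merge each matched pair. We obtain disjoint connected sets, each meeting at least two of $e,e',F$. At least $\mu$ of them meet $e$, at least $\mu$ meet $e'$, and at most $w\le\mu$ meet both.

After discarding surplus sets, routing gives a code with $d_x+d_u+d_y=\mu$. Exactly $2d_x+d_u$ of its sets meet $F$, so $2d_x+d_u\le|F|$. Hence $n^{d_y+d_u/2}/\epsilon\ge n^\mu$, and Lemma 5.2 matches (3). This proves case 3 and completes the proof of Theorem 1.1.

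## 6 Concluding Remarks

Theorem 1.1 determines the communication cost of size estimation, up to subpolynomial factors, for all acyclic self-join-free queries. For cyclic queries it does so outside the window $n^{-|F|/2}<\epsilon<n^{-1/2}$. Three questions remain open.

- Is $\Lambda_Q$ tight for cyclic queries inside that window? The upper bound holds there, but Lemma 5.4 needs a join tree.
- What is the complexity with self-joins? It can be smaller than $\Lambda_Q$. For example, $\exists y\,R(y)\wedge R(y)$ needs only $O(1)$ bits.
- Can the $O(\log n)$ rounds be reduced to a constant at the same cost, as [WZ18] achieves for two matrices?

## Appendix: Proof of Lemma 2.3

In the Gap-Hamming problem, the parties decide whether $x,y\in\{0,1\}^t$ have distance at least $t/2+\sqrt t$ or at most $t/2-\sqrt t$. By [BGPW16], any protocol for it with sufficiently small constant error reveals $\Omega(t)$ bits of information about uniform independent inputs.

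Let $\Pi$ solve the problem of Lemma 2.3 with that error, after amplification, using $C$ bits. Given $x,y$, build $t$ blocks of $\beta$ positions. In block $i$, publicly choose a uniform position $J_i$ and place $(x_i,y_i)$ there. Publicly give every other position a uniform label from $\{\mathsf A,\mathsf B,0\}$. At label $\mathsf A$, Alice puts a private random bit and Bob puts $0$. Label $\mathsf B$ is symmetric, and at label $0$ both put $0$.

Running $\Pi$ estimates $\sum_ix_iy_i$. After exchanging the Hamming weights of $x$ and $y$, the parties solve Gap-Hamming.

Condition throughout on all public choices, and let $X_i$ denote both inputs in block $i$. By the chain rule and independence,
$$I(x,y;\Pi)\le\sum_iI(x_i,y_i;\Pi\mid X_{<i}),\qquad \sum_iI(X_i;\Pi\mid X_{<i})\le C.$$
It suffices to show that
$$I(x_i,y_i;\Pi\mid X_{<i})=O\big((I(X_i;\Pi\mid X_{<i})+1)/\beta\big).\tag4$$
Indeed, (4) gives $t=O((C+t)/\beta+\log t)$, and hence $C=\Omega(t\beta)$.

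Fix $X_{<i}$ and all public choices except those of block $i$. The parties can sample the later blocks privately, so what remains is a private-coin protocol on block $i$.

For a position $j$ and a labelling $\tau$ of the other positions, let $\Pi_{aa'}$ be the transcript distribution when position $j$ holds $(a,a')$. With $\mathsf h$ denoting Hellinger distance, put
$$\gamma(j,\tau)=\mathsf h^2(\Pi_{00},\Pi_{10})+\mathsf h^2(\Pi_{00},\Pi_{01})\le2.$$
The cut-and-paste lemma [BJKS04] says that $\mathsf h(\Pi_{00},\Pi_{11})=\mathsf h(\Pi_{01},\Pi_{10})$. So all four distributions are within squared Hellinger distance $O(\gamma)$ of their average. Each is pointwise at most four times that average, so its $\chi^2$-divergence from the average is $O(\gamma)$, and so is its relative entropy. The left side of (4) is therefore $O(\mathbb E\gamma)$.

For the right side, condition on $(x_i,y_i)=(0,0)$, which has probability $1/4$. Position $J_i$ now behaves as if it had label $0$. A full labelling with $z$ zeros arises with probability $3^{1-\beta}z/\beta$.

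Given the labelling, the positions are independent. So the information about the block is at least the sum of the information about its positions. By [BJKS04], a position labelled $\mathsf A$ contributes at least the first term of $\gamma$, and one labelled $\mathsf B$ at least the second. Summing over positions and labellings gives
$$I(X_i;\Pi\mid X_{<i})\ge\tfrac14\,\mathbb E_{j,\tau}\big[z(\tau)\,\gamma(j,\tau)\big],$$
where $z(\tau)$ counts the zeros of $\tau$. Finally, $z(\tau)\ge\beta/4$ except with probability $O(1/\beta)$. This proves (4). ∎
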